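# Complete families of birational charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group with maximal unipotent subgroup $U$. Fomin and Lusztig recovered the complex coordinate rings of $U$, $G/U$ and $G$ from two, four and eight birational charts. We give necessary and sufficient conditions for a family of charts attached to arbitrary reduced words to recover these rings, or the ring of the closure of any double Bruhat cell. For each of $U$, $G/U$ and $G$, two charts suffice, the first of which can be chosen freely. This holds over every commutative ring.

## Introduction

Let $G$ be a connected reductive group, not a torus, over an algebraically closed field $\Bbbk$ of any characteristic, with a pinning $(T,B^+,B^-,x_i,y_i;\ i\in I)$. Write $U^\pm$ for the unipotent radical of $B^\pm$, $W$ for the Weyl group, $w_0$ for its longest element, and $\nu$ for the length of $w_0$.

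A *chart* on an irreducible variety $X$ is a birational morphism $f:Y\to X$, where $Y$ is the product of an affine space and a torus. We call a finite nonempty family of charts *complete* if every rational function on $X$ with regular pullbacks under all these charts lies in the ring $O(X)$ of regular functions.

Lusztig conjectured [L19, 6.1(a), 6.2(a), 6.3(a)], in any characteristic, that two charts arising from total positivity [L94] form a complete family on each of $U^+$, $G$ and $G/U^-$. For simply connected almost simple groups over $\mathbb C$, Fomin and Lusztig [FL22] proved the first conjecture. They also proved the other two with eight and four charts in place of two. All their charts come from the two bipartite reduced words $\mathbf j^0,\mathbf j^1$ recalled in 1.4. They remark that two noncanonical charts for $G$ could be obtained by the methods of [FZ99].

Here we allow all reduced words and classify the complete families (Theorems 0.3 and 4.2). The main consequences are as follows.

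- On $U^+$, every reduced word for $w_0$ belongs to an explicit complete pair (Corollary 0.4). This includes [L19, 6.1(a)] in every characteristic.
- On $G$, any chart of shape $U^+TU^-$ and any chart of shape $U^-TU^+$ form a complete pair (Theorem 5.2).
- On $G/U^-$, every chart belongs to an explicit complete pair. In rank at least $2$, exactly two pairs among the four charts of [FL22] are complete, and which two depends on the parity of the Coxeter number (Theorem 4.2).
- These statements persist over any commutative ring (Theorem 6.2).

For conjectures 6.2(a) and 6.3(a) of [L19] we rely on the account in [FL22], which does not single out a pair of charts. Our theorems decide every pair. In particular, a choice of bipartite words for $G/U^-$ that ignores the parity must fail in some types.

The reduction to a question in codimension one comes from [FL22]. The description of the image of the open torus (Lemma 3.1) is, over $\mathbb C$, a form of results in [BZ97] and [FZ99]. We prove it using chains of flags, following the method of [D85], [MR04] and [WY07]. Our criterion is reminiscent of the description of factorial cluster algebras by two disjoint clusters in [GLS13]. The complement of the union of all factorization tori in a double Bruhat cell is studied in [Q26].

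**Definition 0.1.** Label the Coxeter generators $(s_i,1)$ and $(1,s_i)$ of $W\times W$ by $i$ and $\bar i$, and put $x_{\bar i}=y_i$. Let $R(w,v)$ be the set of reduced words for $(w,v)$. Put
$$G_{w,v}=B^-\dot wB^-\cap B^+\dot vB^+,\qquad X_{w,v}=\overline{G_{w,v}},$$
where $\dot w$ is a representative of $w$. For $\mathbf d=(d_1,\dots,d_n)\in R(w,v)$, define
$$F_{\mathbf d}:\Bbbk^n\times T\to G,\qquad F_{\mathbf d}(a_1,\dots,a_n,t)=x_{d_1}(a_1)\cdots x_{d_n}(a_n)\,t .$$

Let $(w_k,v_k)$ be the product of the first $k$ letters of $\mathbf d$. Let $\omega_i$ be the fundamental weights, taken in the rational span of the roots. The *chamber pairs* of $\mathbf d$ are
$$(w_k\omega_i,\ v_k\omega_i),\qquad 0\le k\le n,\quad i\in I .$$
Such a pair is *inner* if it differs from $(\omega_i,\omega_i)$ and from $(w\omega_i,v\omega_i)$. Let $C(\mathbf d)$ be the set of inner chamber pairs of $\mathbf d$.

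The following essentially known fact is checked in 2.1 and 3.1.

**Proposition 0.2.** *The variety $X_{w,v}$ is irreducible and normal, and $F_{\mathbf d}$ is a chart on it.*

**Theorem 0.3.** *Let $w,v\in W$ and $\varnothing\ne S\subset R(w,v)$. The family $\{F_{\mathbf d}\}_{\mathbf d\in S}$ on $X_{w,v}$ is complete if and only if*
$$\bigcap_{\mathbf d\in S}C(\mathbf d)=\varnothing .$$

We have $X_{w_0,w_0}=G$ and $X_{w_0,1}=U^+\times T$. For $\mathbf i\in R(w):=R(w,1)$ we drop the second member of a chamber pair, so that $C(\mathbf i)$ becomes a set of weights. We also write
$$f_{\mathbf i}(a)=x_{i_1}(a_1)\cdots x_{i_n}(a_n).$$
Define $i^*$ by $w_0s_iw_0=s_{i^*}$. Let $\mathbf d^{\rm op}$ be the word $\mathbf d$ read backwards. Let $\mathbf d^\vee$ be obtained from $\mathbf d^{\rm op}$ by applying $i\mapsto i^*$ to all letters, keeping the bars.

**Corollary 0.4.** *Let $\varnothing\neq S\subset R(w_0)$.*

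(a) *The family $\{f_{\mathbf i}\}_{\mathbf i\in S}$ on $U^+$ is complete if and only if $\bigcap_{\mathbf i\in S}C(\mathbf i)=\varnothing$.*

(b) *The pair $\{f_{\mathbf i},f_{\mathbf i^\vee}\}$ is complete for every $\mathbf i\in R(w_0)$.*

(c) *If the Dynkin diagram has an edge, no single chart $f_{\mathbf i}$ is complete.*

Both statements are proved in Section 3. Theorem 0.3 of [FL22] is the case $\Bbbk=\mathbb C$, $\mathbf i=\mathbf j^0$ of (b). Section 7 discusses how many charts are needed for general $(w,v)$.

**Example 0.5.** Take $G=\mathrm{SL}_4$ and identify $w\omega_i$ with the set $w\{1,\dots,i\}$. Arrange eight of these sets in the cyclic order
$$2,\quad 23,\quad 3,\quad 13,\quad 134,\quad 14,\quad 124,\quad 24 .$$
Up to commutations, the reduced words for $w_0$ are
$$121321,\ \ 212321,\ \ 213213,\ \ 232123,\ \ 323123,\ \ 321232,\ \ 132132,\ \ 123212 .$$
For the $k$-th word, $C(\mathbf i)$ consists of the three consecutive sets beginning with the $k$-th. Hence exactly $12$ of the $28$ pairs are complete. The pair treated in [FL22] is $\{213213,132132\}$.

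## 1. Preliminaries on chamber weights and divisors

**1.1.** We write $\alpha_i$ and $\check\alpha_i$ for the simple roots and coroots, $|w|$ for the length, and $\le$ for the Bruhat order. For $J\subset I$, let $w_J$ be the longest element of $W_J=\langle s_i\mid i\in J\rangle$. Let $\iota$ be the involutive automorphism of $G$ that exchanges $x_i(c)$ with $y_i(c)$ and inverts $T$.

Put $\dot s_i=x_i(1)y_i(-1)x_i(1)$. A computation in $\mathrm{SL}_2$ gives, for $c\neq0$,
$$x_i(c)=y_i(c^{-1})\,\check\alpha_i(c)\,\dot s_i\,y_i(c^{-1})=y_i(c^{-1})\,\dot s_i\,\check\alpha_i(c^{-1})\,y_i(c^{-1}).\tag{1.1.1}$$
Thus $x_i(c)\in G_{s_i,1}$ and $y_i(c)\in G_{1,s_i}$.

**Lemma 1.2.** *In the notation of 0.1, let $k\le l$ and let $\theta$ be a positive coroot. If $\langle\theta,w_k\omega_i\rangle<0$, then $\langle\theta,w_l\omega_j\rangle\le0$ for all $j$. The same holds for $v_k,v_l$.*

*Proof.* The coroot $w_k^{-1}\theta$ is negative. Since $|w_l|=|w_k|+|w_k^{-1}w_l|$, so is $w_l^{-1}\theta$. ∎

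**Lemma 1.3.** *For $\mathbf i\in R(w_0)$ and $\mathbf d\in R(w_0,w_0)$ we have*
$$C(\mathbf i^{\rm op})=w_0C(\mathbf i),\qquad C(\mathbf i)\cap C(\mathbf i^\vee)=\varnothing,\qquad C(\mathbf d)\cap C(\mathbf d^\vee)=\varnothing .$$

*Proof.* The partial products of $\mathbf i^{\rm op}$ are the elements $w_0w_k$. This gives the first formula.

The partial products of $\mathbf d^\vee$ are the pairs $(w_kw_0,v_kw_0)$, and $w_0\omega_i=-\omega_{i^*}$. Hence $C(\mathbf d^\vee)=-C(\mathbf d)$. Suppose that $(\gamma,\delta)$ and $(-\gamma,-\delta)$ both lie in $C(\mathbf d)$. We may assume that they occur at positions $k\le l$ respectively. By Lemma 1.2, no positive coroot is negative on $\gamma$ or on $\delta$. So $(\gamma,\delta)=(\omega_i,\omega_i)$ for some $i$, and this pair is not inner, a contradiction.

The same argument, with one component, applies to $\mathbf i$. ∎

**1.4.** Suppose that the Dynkin diagram is connected, with Coxeter number $h$ and bipartition $I=I_0\sqcup I_1$. Indices $\varepsilon$ are read modulo $2$. The word $\mathbf j^\varepsilon$ consists of the $h$ blocks $I_\varepsilon,I_{\varepsilon+1},\dots,I_{\varepsilon+h-1}$. It lies in $R(w_0)$ by [Bo, Ch. V, §6, Ex. 2]. Reordering a block only permutes the coordinates of the chart.

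Put $z_\varepsilon=\prod_{i\in I_\varepsilon}s_i$. The two expressions for $w_0$ give $z_\varepsilon w_0=w_0z_{\varepsilon+h}$, so $i\mapsto i^*$ maps $I_\varepsilon$ onto $I_{\varepsilon+h}$. Up to reordering within blocks, it follows that
$$(\mathbf j^\varepsilon)^{\rm op}=\mathbf j^{\varepsilon+h+1},\qquad(\mathbf j^\varepsilon)^\vee=\mathbf j^{\varepsilon+1}.\tag{1.4.1}$$

**1.5.** A chart $f:Y\to X$ *misses* a prime divisor $D\subset X$ if $f(Y)\cap D$ is not dense in $D$. Since $f(Y)$ is constructible and dense, the missed divisors are the components of codimension one of $\overline{X-f(Y)}$.

**Lemma 1.6.** *A finite nonempty family of charts on a normal quasi-affine variety $X$ is complete if and only if no prime divisor is missed by all its members.*

*Proof.* Suppose that a rational function $\phi$ has regular pullbacks but is not regular. By normality, it has a pole along some prime divisor $D$. Then $1/\phi$ is defined and zero on a dense open subset of $D$. No chart $f$ of the family takes a value in that subset, because $f^*\phi\cdot f^*(1/\phi)=1$. So all the charts miss $D$.

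Conversely, suppose that all the charts miss $D$. Every coherent sheaf on $X$ is generated by its global sections. Applying this to $\mathcal O_X(D)$, we find a function $\psi$ that is regular on $X-D$ and has a pole along $D$. Applying it to an ideal sheaf, we find $q\in O(X)$ that vanishes on all the sets $f(Y)\cap D$ but not identically on $D$.

Each $f^*\psi$ is regular where $f^*q\neq0$. Hence each $f^*(q^N\psi)$ is regular for large $N$, whereas $q^N\psi$ has a pole along $D$. ∎

## 2. A family of prime divisors

Fix $(w,v)\in W\times W$. We attach to each inner chamber pair a prime divisor of $G_{w,v}$ that does not depend on a reduced word.

**2.1.** The map $p(g)=(gB^-,gB^+)$ makes $G$ a principal $T$-bundle over the open set
$$\Omega=\{(gB^-,g'B^+)\mid g^{-1}g'\in B^-B^+\}\subset G/B^-\times G/B^+.$$
We have $G_{w,v}=p^{-1}(\mathcal C)$, where
$$\mathcal C=(B^-\dot wB^-/B^-)\times(B^+\dot vB^+/B^+).$$
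Schubert varieties are normal in every characteristic [BK, Theorem 3.2.2]. So $\overline{\mathcal C}$ is irreducible and normal, and it meets $\Omega$ at $p(1)$.

Therefore $X_{w,v}=p^{-1}(\overline{\mathcal C})$ is an irreducible normal affine variety of dimension $|w|+|v|+\dim T$. It is the union of the $G_{w',v'}$ with $w'\le w$ and $v'\le v$.

**2.2.** The complement of $B^-B^+$ in $G$ is the union of the prime divisors
$$Z_i=\overline{B^-\dot s_iB^+}=\bigcup_{y\ge s_i}B^-\dot yB^+=G-P_i^-P_i^+ .$$
Here $P_i^\pm\supset B^\pm$ is the maximal parabolic subgroup with Weyl group $W_{I-\{i\}}$. By maximality, the left and right stabilizers of $Z_i$ are exactly $P_i^-$ and $P_i^+$. For $\gamma=y\omega_i$ and $\delta=z\omega_i$ we may thus define
$$Z_{\gamma,\delta}=\dot yZ_i\dot z^{-1}.$$
Its stabilizers $\dot yP_i^-\dot y^{-1}$ and $\dot zP_i^+\dot z^{-1}$ contain $T$, and they determine $i$, $\gamma$ and $\delta$. Consequently:

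(a) *The prime divisors $Z_{\gamma,\delta}$ are pairwise distinct. All of them meet $B^-B^+$, except the $Z_{\omega_i,\omega_i}$.*

From $Z_i^{-1}=\iota(Z_i)=\dot w_0Z_{i^*}\dot w_0^{-1}$ we also obtain
$$Z_{\gamma,\delta}^{-1}=Z_{-\delta,-\gamma},\qquad\iota(Z_{\gamma,\delta})=Z_{-\gamma,-\delta}.\tag{2.2.1}$$

**2.3.** The map
$$\pi:U^-\times U^+\to\mathcal C,\qquad\pi(u,u')=(u\dot wB^-,u'\dot vB^+),$$
is a trivial bundle whose fibre is an affine space.

Let $(y,z)$ be a partial product of some word in $R(w,v)$. Then $U^-\cap\dot wU^-\dot w^{-1}\subset\dot yU^-\dot y^{-1}$, and similarly for $U^+,v,z$. So there is a morphism
$$\rho_{y,z}:\mathcal C\to G/B^-\times G/B^+,\qquad\pi(u,u')\mapsto(u\dot yB^-,u'\dot zB^+).$$

(a) *If $g'\in G_{y,z}$ and $g''\in G_{y^{-1}w,\,z^{-1}v}$, then $g'g''\in G_{w,v}$ and $\rho_{y,z}(p(g'g''))=p(g')$.*

To see this, put $x=y^{-1}w$ and write $g'\in u_1\dot yB^-$ with $u_1\in U^-$. Then $g'g''\in u_1\dot yu_2\dot xB^-$ for some $u_2\in U^-\cap\dot xU^+\dot x^{-1}$. Since $|w|=|y|+|x|$, the element $u=u_1\dot yu_2\dot y^{-1}$ lies in $U^-$. It satisfies $u\dot wB^-=g'g''B^-$ and $u\dot yB^-=g'B^-$. The second component is treated in the same way.

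Now let $(\gamma,\delta)=(y\omega_i,z\omega_i)$. The condition
$$u^{-1}u'\in Z_{\gamma,\delta}\tag{2.3.1}$$
says that $(u\dot y)^{-1}u'\dot z\in Z_i$, so it depends only on $\pi(u,u')$. It defines a closed subset $\mathcal C_{\gamma,\delta}\subset\mathcal C$, which depends on $(y,z)$ only through $(\gamma,\delta)$. By the definition of $\Omega$,
$$\rho_{y,z}^{-1}(\Omega)=\mathcal C-\bigcup_{i\in I}\mathcal C_{y\omega_i,z\omega_i}.\tag{2.3.2}$$
Put $D_{\gamma,\delta}=p^{-1}(\mathcal C_{\gamma,\delta})\subset G_{w,v}$.

**Proposition 2.4.** *Let $(\gamma,\delta)$ run over the chamber pairs of all words in $R(w,v)$. If $(\gamma,\delta)$ is not inner, then $D_{\gamma,\delta}$ is empty. The remaining $D_{\gamma,\delta}$ are pairwise distinct prime divisors of $G_{w,v}$.*

*Proof.* The map $(t,u,u')\mapsto tu^{-1}u'$ is an isomorphism $T\times U^-\times U^+\to B^-B^+$, and $Z_{\gamma,\delta}$ is stable under left multiplication by $T$. By 2.2(a), condition (2.3.1) defines the empty set for the pairs $(\omega_i,\omega_i)$, and pairwise distinct prime divisors of $U^-\times U^+$ for all other pairs. Since $\pi$ is a trivial bundle, the same is true of the subsets $\mathcal C_{\gamma,\delta}$ of $\mathcal C$.

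Taking $(y,z)=(w,v)$ in (2.3.2) gives
$$\mathcal C-\Omega=\bigcup_i\mathcal C_{w\omega_i,v\omega_i}.$$
Hence $\mathcal C_{\gamma,\delta}$ meets $\Omega$ exactly when $(\gamma,\delta)$ is inner. Pulling back along the $T$-bundle $p$ finishes the proof. ∎

## 3. Proof of Theorem 0.3

Let $\mathbf d=(d_1,\dots,d_n)\in R(w,v)$.

**Lemma 3.1.** *The map $F_{\mathbf d}$ restricts to an isomorphism from $(\Bbbk^*)^n\times T$ onto*
$$V_{\mathbf d}=G_{w,v}-\bigcup_{(\gamma,\delta)\in C(\mathbf d)}D_{\gamma,\delta}.$$

*Proof.* For $g\in G_{w,v}$ put $p_k(g)=\rho_{w_k,v_k}(p(g))$. By (2.3.2) and Proposition 2.4, $V_{\mathbf d}$ is the set of $g$ with $p_k(g)\in\Omega$ for all $k$.

Let $g=F_{\mathbf d}(a,t)$ with all $a_k\neq0$, and put $g_k=x_{d_1}(a_1)\cdots x_{d_k}(a_k)$. By (1.1.1) and 2.3(a), we have $g\in G_{w,v}$ and
$$p_k(g)=p(g_k),\qquad0\le k\le n.\tag{3.1.1}$$
So $g\in V_{\mathbf d}$.

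Conversely, let $g\in V_{\mathbf d}$. We show by induction that (3.1.1) has a unique solution $a_1,\dots,a_n\in\Bbbk^*$, and that it depends regularly on $g$. The case $k=0$ is trivial. Suppose that $g_{k-1}$ has been found and that $d_k=i\in I$; a barred letter is handled symmetrically. Then
$$g_{k-1}^{-1}\,p_k(g)=(y_i(c)\dot s_iB^-,\ B^+)$$
for a unique $c\in\Bbbk$, which is a regular function of $g$. This point lies in $\Omega$, so $c\neq0$. By (1.1.1), it equals $p(x_i(a_k))$ exactly when $a_k=c^{-1}$.

Finally $p(g_n)=p(g)$, so $t=g_n^{-1}g$ lies in $T$. We have constructed the inverse morphism. ∎

Together with 2.1, this proves Proposition 0.2.

**Proposition 3.2.** *The prime divisors of $X_{w,v}$ missed by $F_{\mathbf d}$ are exactly the $\overline{D_{\gamma,\delta}}$ with $(\gamma,\delta)\in C(\mathbf d)$.*

*Proof.* Suppose that $a_k=0$ and that $d_k$ is unbarred. Then $F_{\mathbf d}(a,t)$ is a product of elements of $B^-$ and of fewer than $|w|$ elements of the cells $B^-\dot s_iB^-$. So it is not in $G_{w,v}$. The same conclusion holds if $d_k$ is barred.

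Thus the image of $F_{\mathbf d}$ meets $G_{w,v}$ exactly in the open set $V_{\mathbf d}$. This proves the assertion for the prime divisors that meet $G_{w,v}$.

By 2.1, any other prime divisor is $X_{w',v'}$, where $(w',v')<(w,v)$ has length $n-1$. By the subword property, deleting some letter $d_k$ from $\mathbf d$ gives a word $\mathbf d'\in R(w',v')$. The restriction of $F_{\mathbf d}$ to $\{a_k=0\}$ is $F_{\mathbf d'}$, whose image is dense in $X_{w',v'}$. So this divisor is not missed. ∎

**3.3. Proof of Theorem 0.3.** By Propositions 2.4 and 3.2, the prime divisors missed by all the $F_{\mathbf d}$ with $\mathbf d\in S$ correspond bijectively to the elements of $\bigcap_{\mathbf d\in S}C(\mathbf d)$. Apply Lemma 1.6. ∎

**3.4. Proof of Corollary 0.4.** We have $F_{\mathbf i}=f_{\mathbf i}\times\mathrm{id}_T$ and $D_{\gamma,\omega_i}=D_\gamma\times T$ for a prime divisor $D_\gamma$ of $U^+\cap B^-\dot w_0B^-$. So $f_{\mathbf i}$ misses exactly the $\overline{D_\gamma}$ with $\gamma\in C(\mathbf i)$, and (a) follows as in 3.3. Part (b) follows from (a) and Lemma 1.3.

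For (c), let $i$ be the first letter of $\mathbf i$ that is not an isolated node of the Dynkin diagram. The chamber weight $s_i\omega_i$ is neither dominant nor antidominant, so $C(\mathbf i)\neq\varnothing$. ∎

## 4. The case of $G/U^-$

**4.1.** For $\mathbf i\in R(w_0)$, consider the charts $\Bbbk^\nu\times T\to G/U^-$ of [FL22, 4.1]:
$$f_{\mathbf i;+}(a,t)=f_{\mathbf i}(a)\,t\,U^-,\qquad f_{\mathbf i;-}(a,t)=\iota(f_{\mathbf i}(a))\,t\,\dot w_0U^- .$$
Call a pair of weights $(\gamma,\gamma')$ *linked* if there are $J\subset I$ and $i,j\in J$ such that
$$w_J\alpha_i=-\alpha_j,\qquad-\gamma=w_J\omega_i,\qquad w_0\gamma'=w_J\omega_j .$$

**Theorem 4.2.** (a) *Let $S^+,S^-\subset R(w_0)$ be not both empty. The family $\{f_{\mathbf i;+}\}_{\mathbf i\in S^+}\cup\{f_{\mathbf i;-}\}_{\mathbf i\in S^-}$ is complete if and only if both sets are nonempty and there is no linked pair in*
$$\Bigl(\bigcap_{\mathbf i\in S^+}C(\mathbf i)\Bigr)\times\Bigl(\bigcap_{\mathbf i\in S^-}C(\mathbf i)\Bigr).$$

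(b) *The pair $\{f_{\mathbf i;+},f_{\mathbf i^{\rm op};-}\}$ is complete for every $\mathbf i\in R(w_0)$.*

(c) *Suppose that the Dynkin diagram is connected and has at least two nodes. The pair $\{f_{\mathbf j^\varepsilon;+},f_{\mathbf j^{\varepsilon'};-}\}$ is complete if and only if $\varepsilon+\varepsilon'+h$ is odd.*

**Example 4.3.** Let $G=\mathrm{SL}_3$, so that $h=3$. The entries $p_1,p_2,p_3$ of the last column are functions on $G/U^-$. Their pullbacks under $f_{121;+}$ and $f_{212;-}$ have the forms
$$s\,(a_1a_2,\ a_2,\ 1)\qquad\text{and}\qquad s'\,(1,\ a_2,\ a_1a_2),$$
where $s,s'$ are units on $T$. So the nonregular function $p_1p_3/p_2$ has the regular pullbacks $sa_1$ and $s'a_1$. By contrast, $\{f_{121;+},f_{121;-}\}$ is complete by (b).

The proof of Theorem 4.2 depends on comparing certain divisors of $U^+$ with their images under $u\mapsto u^{-1}$. For $\mu\in W\omega_i-\{\omega_i\}$, put
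$$\mathcal Z_\mu=U^+\cap Z_{\omega_i,\mu}.$$
These are the sets considered in [FL22, 3.2]. Each is a prime divisor of $U^+$, because $Z_{\omega_i,\mu}$ is left $B^-$-stable and meets $B^-U^+\cong B^-\times U^+$.

**Proposition 4.4.** *Let $\mu\in W\omega_i-\{\omega_i\}$ and $\mu'\in W\omega_j-\{\omega_j\}$. Then $\mathcal Z_\mu=\mathcal Z_{\mu'}^{-1}$ if and only if there is $J\subset I$ containing $i,j$ such that*
$$w_J\alpha_i=-\alpha_j,\qquad\mu=w_J\omega_i,\qquad\mu'=w_J\omega_j .$$

*Proof of sufficiency.* Let $L\supset T$ be the Levi subgroup attached to $J$. Write $u\in U^+$ as $u_1u_2$, with $u_1\in L$ and $u_2$ in the unipotent radical of $LB^+$. Define $z\in W_J$ by $u_1\in(B^-\cap L)\dot z(B^-\cap L)$. Then
$$u^{\pm1}\dot w_J\in u_1^{\pm1}\dot w_JU^+\subset B^-\dot z^{\pm1}\dot w_JB^+ .$$
So $u\in\mathcal Z_\mu$ means $s_i\le zw_J$, and $u^{-1}\in\mathcal Z_{\mu'}$ means $s_j\le z^{-1}w_J$. The automorphism $y\mapsto w_Jy^{-1}w_J$ of the Bruhat order on $W_J$ turns one condition into the other. ∎

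*Proof of necessity.* Replacing $G$ by the simply connected cover of its derived group changes neither $U^+$ nor the $\mathcal Z_\mu$. After this replacement there is a function $\Delta_i\in O(G)$ with $\Delta_i(u^-tu^+)=\omega_i(t)$ for $u^\pm\in U^\pm$ and $t\in T$. Its restriction to the copy of $\mathrm{SL}_2$ attached to $l\in I$ is $g_{11}^{\delta_{il}}$. Hence its divisor is $Z_i$, with multiplicity one.

Choose $y$ with $y\omega_i=\mu$ and put $\Delta_\mu(g)=\Delta_i(g\dot y)$. Then
$$\Delta_\mu(u^-tgt')=\omega_i(t)\,\mu(t')\,\Delta_\mu(g),$$
and the restriction of $\Delta_\mu$ to $U^+$ generates the ideal of $\mathcal Z_\mu$. Define $\Delta_{\mu'}$ likewise. The units of $O(U^+)$ are constants, so the hypothesis gives $\kappa\in\Bbbk^*$ with
$$\Delta_\mu(u)=\kappa\,\Delta_{\mu'}(u^{-1}),\qquad u\in U^+.\tag{4.4.1}$$
Conjugating $u$ by $T$, we find that
$$\omega_i-\mu=\omega_j-\mu'=:\beta .$$
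This is a nonzero sum of simple roots. Let $J$ be its support.

We claim that the weight
$$\lambda=\omega_i+\omega_j-\beta=\mu+\omega_j=\mu'+\omega_i$$
is dominant. Let $l\in I$ be such that $m=-\langle\check\alpha_l,\mu\rangle>0$. Then $y^{-1}\alpha_l<0$, so $\Delta_\mu$ is right invariant under $y_l(\Bbbk)$. By (1.1.1),
$$\Delta_\mu(ux_l(c))=c^m\,\Delta_\mu(u\,y_l(c^{-1})\,\dot s_l).$$
The function $u\mapsto\Delta_\mu(u\dot s_l)$ is nonzero on $U^+$, since $B^-U^+\dot s_l$ is dense in $G$. So the left side has degree exactly $m$ in $c$. Formula (1.1.1) also gives
$$\Delta_{\mu'}(x_l(c)u^{-1})=c^{\delta_{jl}}\,\Delta_{\mu'}(\dot s_l\,y_l(c^{-1})\,u^{-1}),$$
which has degree at most $\delta_{jl}$ in $c$. By (4.4.1) we get $m\le\delta_{jl}$. This proves the claim.

Fix a $W$-invariant inner product. The equalities $(\mu,\mu)=(\omega_i,\omega_i)$ and $(\mu',\mu')=(\omega_j,\omega_j)$ read
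$$2(\omega_i,\beta)=(\beta,\beta)=2(\omega_j,\beta).$$
Hence $i,j\in J$ and $(\lambda,\beta)=0$. As $\lambda$ is dominant, it is orthogonal to every $\alpha_l$ with $l\in J$. In other words,
$$\langle\check\alpha_l,\mu\rangle=-\delta_{jl},\qquad\langle\check\alpha_l,\mu'\rangle=-\delta_{il}\qquad(l\in J).$$

It follows that $\langle\check\alpha_l,w_J\mu\rangle\ge0$ for $l\in J$. The same holds for $l\notin J$, because $\omega_i-w_J\mu$ is a nonnegative combination of simple roots indexed by $J$. So $w_J\mu$ is dominant and equals $\omega_i$. Similarly $w_J\mu'=\omega_j$.

Finally, the simple coroot $-w_J\check\alpha_j$ takes the value $1$ on $\omega_i$, so it is $\check\alpha_i$. ∎

**4.5.** In $\mathcal B=G/B^-$ consider the open sets
$$\mathcal B^+=U^+B^-/B^-,\qquad\mathcal B^-=U^-\dot w_0B^-/B^-,\qquad\mathcal R=\mathcal B^+\cap\mathcal B^- .$$
The involution $\sigma(gB^-)=\iota(g)\dot w_0B^-$ exchanges $\mathcal B^+$ and $\mathcal B^-$. Identifying $U^+$ with $\mathcal B^+$, we regard the $D_\gamma$ of 3.4 as prime divisors of $\mathcal R$.

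**Lemma 4.6.** *Let $\gamma,\gamma'$ be inner chamber weights of words in $R(w_0)$. Then $D_\gamma=\sigma(D_{\gamma'})$ if and only if $(\gamma,\gamma')$ is linked.*

*Proof.* Let $\gamma\in W\omega_k$ and $\gamma'\in W\omega_l$. A point $\xi\in\mathcal R$ can be written uniquely as $\xi=u_+B^-=u_-\dot w_0B^-$ with $u_\pm\in U^\pm$. The map $\zeta(\xi)=u_-^{-1}u_+$ is an isomorphism
$$\mathcal R\to U^-U^+\cap B^+\dot w_0,$$
and it satisfies $\zeta(\sigma\xi)=\iota(\zeta(\xi))^{-1}$. By (2.3.1) and (2.2.1),
$$D_\gamma=\zeta^{-1}(Z_{\gamma,\omega_k}),\qquad\sigma(D_{\gamma'})=\zeta^{-1}(Z_{\omega_l,\gamma'}).$$
Both $Z_{\gamma,\omega_k}$ and $Z_{\omega_l,\gamma'}$ are left $T$-stable. So $D_\gamma=\sigma(D_{\gamma'})$ if and only if they have the same intersection with $B^-B^+\cap U^+\dot w_0$.

For $u\in U^+$, using (2.2.1) again, we have
$$u\dot w_0\in Z_{\gamma,\omega_k}\iff u\in\mathcal Z_{-\gamma}^{-1},\qquad u\dot w_0\in Z_{\omega_l,\gamma'}\iff u\in\mathcal Z_{w_0\gamma'} .$$
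These two prime divisors of $U^+$ meet the open set $\{u\mid u\dot w_0\in B^-B^+\}$, since $D_\gamma$ and $D_{\gamma'}$ are nonempty. They therefore agree on it if and only if they are equal. Apply Proposition 4.4. ∎

**4.7. Proof of Theorem 4.2.** The variety $G/U^-$ is smooth and quasi-affine, and it is a principal $T$-bundle over $\mathcal B$. The images of $f_{\mathbf i;+}$ and $f_{\mathbf i;-}$ are the full preimages of the images of $f_{\mathbf i}$ and $\sigma f_{\mathbf i}$ in $\mathcal B$. By 1.5, the missed divisors can be computed in $\mathcal B$. By 3.4 they are:

- for $f_{\mathbf i;+}$, the components of $\mathcal B-\mathcal B^+$ and the $\overline{D_\gamma}$ with $\gamma\in C(\mathbf i)$;
- for $f_{\mathbf i;-}$, the components of $\mathcal B-\mathcal B^-$ and the $\overline{\sigma(D_{\gamma})}$ with $\gamma\in C(\mathbf i)$.

In particular, charts of a single sign miss a common divisor.

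The components of $\mathcal B-\mathcal B^\pm$ are $B^\pm$-stable and disjoint from $\mathcal R$. No divisor is stable under both $B^+$ and $B^-$. Hence a divisor missed by charts of both signs has the form $\overline{D_\gamma}=\overline{\sigma(D_{\gamma'})}$. Now (a) follows from Lemmas 1.6 and 4.6 and Proposition 2.4.

To prove (b), suppose that $(\gamma,\gamma')\in C(\mathbf i)\times C(\mathbf i^{\rm op})$ is linked by means of $J,i,j$. By Lemma 1.3, both $\gamma=-w_J\omega_i$ and $\mu=w_J\omega_j$ lie in $C(\mathbf i)$. We may replace $J$ by its connected component containing $i$ and $j$. Since $\mu\neq w_0\omega_j$, some node $l\notin J$ is adjacent to $J$.

The sums $\theta=\sum_{m\in J}\check\alpha_m$ and $\theta+\check\alpha_l$ are coroots. So $\theta_1=-w_J\theta$ and $\theta_2=w_J(\theta+\check\alpha_l)$ are positive coroots, and
$$\langle\theta_1,\mu\rangle=-1,\quad\langle\theta_1,\gamma\rangle=1,\qquad\langle\theta_2,\gamma\rangle=-1,\quad\langle\theta_2,\mu\rangle=1 .$$
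By Lemma 1.2, each of $\gamma,\mu$ occurs in $\mathbf i$ strictly after the other. This is impossible, so (b) follows from (a).

In (c), if $\varepsilon+\varepsilon'+h$ is odd, the pair is complete by (b) and (1.4.1). Suppose that this number is even, and let $i$ be the last letter of $\mathbf j^{\varepsilon'}$. By 1.4, $i^*$ lies in $I_{\varepsilon'-1}=I_{\varepsilon+h-1}$, the last block of $\mathbf j^\varepsilon$. Hence
$$\gamma=w_0s_{i^*}\omega_{i^*}=-s_i\omega_i\qquad\text{and}\qquad\gamma'=w_0s_i\omega_i$$
are chamber weights of $\mathbf j^\varepsilon$ and $\mathbf j^{\varepsilon'}$ respectively. They are inner, since $s_i\omega_i$ is neither dominant nor antidominant. They are linked by means of $J=\{i\}$. By (a), the pair is not complete. ∎

## 5. The case of $G$

**5.1.** For $\mathbf i,\mathbf i'\in R(w_0)$, consider the charts $\Bbbk^\nu\times T\times\Bbbk^\nu\to G$ of [FL22, 5.1]:
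$$f_{\mathbf i,\mathbf i';\pm}(a,t,b)=f_{\mathbf i}(a)\,t\,\iota(f_{\mathbf i'}(b)),\qquad f_{\mathbf i,\mathbf i';\mp}=\iota\circ f_{\mathbf i,\mathbf i';\pm}.$$
Moving the torus factor to the right rescales the coordinates by characters. So, up to an automorphism of the source, these are the charts $F_{\mathbf d}$ for the concatenated words $\mathbf d=\mathbf i\,\overline{\mathbf i'}$ and $\mathbf d=\overline{\mathbf i}\,\mathbf i'$.

**Theorem 5.2.** (a) *For any four words $\mathbf i,\mathbf i',\mathbf j,\mathbf j'\in R(w_0)$, the pair $\{f_{\mathbf i,\mathbf i';\pm},f_{\mathbf j,\mathbf j';\mp}\}$ is complete.*

(b) *For every $\mathbf d\in R(w_0,w_0)$, the pair $\{F_{\mathbf d},F_{\mathbf d^\vee}\}$ is complete.*

(c) *No single chart $F_{\mathbf d}$ on $G$ is complete. Neither is any family consisting only of charts of type $\pm$, or only of charts of type $\mp$.*

*Proof.* We apply Theorem 0.3 to $X_{w_0,w_0}=G$. Let $\gamma,\delta\in W\omega_i$.

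If $(\gamma,\delta)$ is a chamber pair of $\mathbf i\,\overline{\mathbf i'}$, then $\delta=\omega_i$ or $\gamma=w_0\omega_i$. If it is a chamber pair of $\overline{\mathbf j}\,\mathbf j'$, then $\gamma=\omega_i$ or $\delta=w_0\omega_i$. Since $\omega_i\neq w_0\omega_i$, a common chamber pair is $(\omega_i,\omega_i)$ or $(w_0\omega_i,w_0\omega_i)$. Neither is inner, which proves (a).

Part (b) follows from Lemma 1.3.

For (c), the first letter of $\mathbf d$ produces an inner pair $(s_i\omega_i,\omega_i)$ or $(\omega_i,s_i\omega_i)$. All words of type $\pm$ share the inner pairs $(w_0\omega_i,\omega_i)$, and all words of type $\mp$ share the inner pairs $(\omega_i,w_0\omega_i)$. ∎

## 6. Arbitrary base rings

**6.1.** Now let $G$ be the pinned split reductive group scheme over $\mathbb Z$, and let $X$ be $U^+$, $G/U^-$ or $G$. The charts $f:Y_f\to X$ considered above are defined over $\mathbb Z$. Our criteria do not involve $\Bbbk$, so a family that is complete over one algebraically closed field is complete over all of them.

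Let $Y_f^\circ\subset Y_f$ be the open torus on which all coordinates are invertible. A subscript $A$ denotes base change to a commutative ring $A$.

**Theorem 6.2.** *Each $f|_{Y_f^\circ}$ is an open immersion. Let $\mathcal F$ be a complete family and put $V=\bigcap_{f\in\mathcal F}f(Y_f^\circ)$. For every commutative ring $A$, the rings $O(X_A)$ and $O(Y_{f,A})$, $f\in\mathcal F$, embed in $O(V_A)$, and*
$$O(X_A)=\bigcap_{f\in\mathcal F}O(Y_{f,A}).$$

*Proof.* We use the following standard fact.

(a) *Let $M$ be smooth and of finite type over $\mathbb Z$. Let $M'\subset M$ be an open subscheme whose complement has codimension $\ge1$ (resp. $\ge2$) in every fibre. Then $O(M_A)\to O(M'_A)$ is injective (resp. bijective).*

For noetherian $A$, flatness and the regularity of the fibres show that the local rings of $M_A$ outside $M'_A$ have depth $\ge1$ (resp. $\ge2$). This gives the assertion; see [EGA, 5.10 and 6.3.1]. The general case follows by taking the direct limit over the finitely generated subrings of $A$.

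The schemes $X$ and $Y_f$ are integral and smooth over $\mathbb Z$, and $f$ is separated and birational. By Zariski's main theorem, $f$ maps its quasi-finite locus isomorphically onto an open subscheme $\mathcal U_f\subset X$. By Lemma 3.1, this locus contains $Y_f^\circ$. This proves the first assertion. Since $V$ is dense in every fibre, the embeddings follow from (a).

In a geometric fibre of $X$, let $D$ be a prime divisor not missed by $f$. Then $f^{-1}(D)$ dominates $D$ and has dimension at most $\dim D$. So the general fibre of $f$ over $D$ is finite and nonempty, and $D$ meets $\mathcal U_f$. By Lemma 1.6, the complement of $\mathcal U=\bigcup_{f\in\mathcal F}\mathcal U_f$ therefore has codimension $\ge2$ in every fibre.

An element of $\bigcap_f O(Y_{f,A})$ extends from $V_A$ to every $\mathcal U_{f,A}$. By (a), these extensions agree on overlaps, and the resulting function on $\mathcal U_A$ extends to $X_A$. The opposite inclusion is clear. ∎

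## 7. The number of charts on other strata

**7.1.** For general $(w,v)$, even the family of all charts need not be complete. For example, in type $A_3$ both reduced words for $s_2s_1s_3s_2$ have the inner chamber weight $s_2\omega_2$. One may ask whether two charts suffice whenever all of them together do. This is true in type $A$ and false in type $D_4$.

**Proposition 7.2.** *In type $A$, for every $(w,v)$ there are $\mathbf d,\mathbf d'\in R(w,v)$ such that*
$$C(\mathbf d)\cap C(\mathbf d')=\bigcap_{\mathbf e\in R(w,v)}C(\mathbf e).$$

*Proof.* A reduced word $\mathbf i$ for $w$ lists the inversions $\{\alpha>0\mid w^{-1}\alpha<0\}$ in the order $w_{k-1}\alpha_{i_k}$, $k=1,2,\dots$. The same applies to $W\times W$, and we view chamber pairs as weights for this group. As in Lemma 1.2:

(a) *If $\kappa$ is a chamber pair of a word, then in that word the inversions negative on $\kappa$ precede those positive on $\kappa$.*

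Write the positive roots as $e_a-e_b$ with $a<b$. Factoring $w$ along the chain of symmetric groups of initial segments gives a reduced word $\mathbf i(w)$ that lists the inversions by weakly increasing $b$. Using final segments, we get a reduced word $\mathbf i'(w)$ that lists them by weakly decreasing $a$. Put
$$\mathbf d=\mathbf i(w)\,\overline{\mathbf i(v)},\qquad\mathbf d'=\overline{\mathbf i'(v)}\,\mathbf i'(w).$$
By construction:

(b) *If two inversions belong to different factors of $W\times W$, or if their sum is a root, then they occur in opposite orders in $\mathbf d$ and $\mathbf d'$.*

Suppose that $\kappa\in C(\mathbf d)\cap C(\mathbf d')$, with components in $W\omega_i$, does not lie in every $C(\mathbf e)$. Reduced words are connected by braid moves, so $\kappa$ disappears under some braid move. The segment being replaced must contain two letters from $\{i,\bar i\}$, since otherwise $\kappa$ also occurs at one of its ends. So the segment is
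$$(i,\bar i),\qquad(\bar i,i),\qquad(i,j,i)\qquad\text{or}\qquad(\bar i,\bar j,\bar i).$$
Its first and last inversions take the values $-1$ and $1$ on $\kappa$. They belong to different factors in the first two cases, and their sum is a root in the last two. This contradicts (a) and (b). ∎

**Example 7.3.** In type $D_4$, with central node $2$, let $w=s_1s_3s_4s_2s_1s_3s_4$ and $v=1$. There are four commutation classes of reduced words. The class of $1342134$ has
$$C=\{s_1\omega_1,\ s_3\omega_3,\ s_4\omega_4\}.$$
The other three are represented by $(b,c,2,a,2,b,c)$ with $\{a,b,c\}=\{1,3,4\}$, and have
$$C=\{s_b\omega_b,\ s_c\omega_c,\ s_bs_cs_2\omega_2\}.$$
Any two of these four sets meet, while the last three have empty intersection. By Theorem 0.3, the smallest complete family of the charts $F_{\mathbf d}$ on $X_{w,1}$ has exactly three members.
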